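\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\overline{W}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\IDer}{IDer}
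\DeclareMathOperator{\End}{End}

\begin{document}

\title[Product decompositions of quantizations]{On product decompositions of quantizations in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S80; Secondary 17B63, 13N15}

\begin{abstract}
Let $A$ be any quantization of an affine Poisson scheme in characteristic $p>0$. We show that the completion of $A$ at a closed point is the tensor product over $\kk[[\hbar]]$ of a Weyl algebra and a slice algebra exactly when enough Hamiltonians admit formal flows, and that the slice is then unique. The condition holds at every point for Frobenius-constant quantizations of symplectic resolutions with $H^1(\cO)=H^2(\cO)=0$. For these, the decomposition theorems of Kaledin and Losev therefore keep their characteristic zero form. We also find the exact condition for Tikaradze's weaker decomposition, taken over the center of the Weyl algebra, and show that his hypotheses do not imply the stronger one.
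\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $p>0$, and $p=2$ is allowed. A quantization is a topologically free $\kk[[\hbar]]$-algebra $A$ for which $B=A/\hbar A$ is commutative. We write $Z(A)$ for its center and put
$$\{a,b\}=\tfrac1\hbar[a,b],\qquad D_a=\{a,-\},\qquad a,b\in A.$$
This bracket reduces to a Poisson bracket on $B$. Homomorphisms and derivations of quantizations are $\kk[[\hbar]]$-linear.

\begin{defin}
A \emph{restricted subalgebra} of $A$ is a $\kk$-subspace $\g$, closed under $\{\,,\}$, such that for each $a\in\g$ there is $a^{[p]}\in\g$ with $D_a^p=D_{a^{[p]}}$. Equivalently, $a^p-\hbar^{p-1}a^{[p]}\in Z(A)$. Following \cite{T}, we call $A$ \emph{weakly central} if $\g=A$ has this property.
\end{defin}

We call $A$ \emph{local} if $B$ is a complete Noetherian local ring with residue field $\kk$. Then $A$ is Noetherian, local, and complete with respect to its maximal ideal $\m$. The main example is the completion $A_{\bar q}$ of a quantization of a finitely generated algebra $B$ at a closed point $q\in\spec B$. A local quantization carries the alternating form
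$$\omega(a,b)=\{a,b\}\bmod\m\ \in\kk,$$
whose radical contains $\kk+\m^2$. The \emph{rank} $\rk V$ of a subspace $V\subset A$ is the rank of $\omega|_V$. So $\rk A_{\bar q}$ is the rank of the Poisson bracket at $q$. If $q$ lies on a symplectic leaf, this is the dimension of the leaf.

Let $W_n$ be the Weyl algebra over $\kk[\hbar]$, with generators $x_i,y_i$ $(1\le i\le n)$ and relations
$$[x_i,x_j]=[y_i,y_j]=0,\qquad [x_i,y_j]=\hbar\delta_{ij},$$
and let $\W_n$ be its completion at the origin. For a local quantization $A'$, the completed tensor product $\W_n\hot A'$ is always taken over $\kk[[\hbar]]$. It consists of all series in ordered monomials in the $x_i,y_i$ with coefficients in $A'$.

Tikaradze [\cite{T}, Theorem 1.4] proved that if $p>2$, $A$ is weakly central, and $q$ lies on a symplectic leaf of dimension $2n$, then
$$A_{\bar q}\cong\W_n\otimes_{Z(\W_n)}A^+$$
with $A^+$ weakly central of rank zero. Here $A^+$ has the same dimension as $A_{\bar q}$: it is a family of slices over $Z(\W_n)=\kk[[\hbar,x_i^p,y_i^p]]$. We ask when there is a single slice $A'$ with $A_{\bar q}\cong\W_n\hot A'$. The answer uses the following notion.

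\begin{defin}
A \emph{flow} on $A$ is an algebra homomorphism $\Phi:A\to A[[\tau]]$ that is the identity modulo $\tau$. We regard it as a $\kk[[\tau]]$-linear automorphism of $A[[\tau]]$, and write $\Phi'$ for its derivative in $\tau$. A derivation is \emph{integrable} if it equals $\Phi'(0)$ for some flow. A flow is \emph{Hamiltonian} if $\Phi'\Phi^{-1}=D_h$ for some $h\in A[[\tau]]$. We let $\cH(A)$ be the set of $a\in A$ such that $D_a=\Phi'(0)$ for some Hamiltonian flow.
\end{defin}

Flows are the same as Hasse--Schmidt derivations. They are not required to be one-parameter groups or to commute with each other. Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be any local quantization and let $n\ge0$.
\begin{enumerate}
\item There is a local quantization $A'$ with $A\cong\W_n\hot A'$ if and only if $\rk\cH(A)\ge 2n$.
\item The algebra $A'$ is determined up to isomorphism by $A$ and $n$.
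\item If $A$ is weakly central, then $\cH(A)$ consists of all $a$ for which $D_a$ is integrable.
\end{enumerate}
\end{theorem}

The hypotheses of \cite{T} do not imply this condition, even when $\spec B$ is itself a product and has only two leaves (Example \ref{cone}). We verify it for the quantizations of Bezrukavnikov and Kaledin. The next definition is [\cite{BK}, Definition 1.4] when $r=0$. The parameters $t_i$ allow one to include, for instance, twisted differential operators with non-integral twists.

\begin{defin}
Let $M$ be a smooth symplectic variety and $\Lambda=\kk[[\hbar,t_1,\dots,t_r]]$. A \emph{Frobenius-constant family} on $M$ is a sheaf $\cA$ of flat $(\hbar,t)$-adically complete $\Lambda$-algebras, commutative modulo $\hbar$, with $\cA/(\hbar,t)=\cO_M$ as Poisson algebras, together with a $p$-semilinear ring homomorphism $s:\cA\to Z(\cA)$ such that
$$s(\Lambda)\subset\Lambda,\qquad s(\hbar)=0,\qquad s(a)\equiv a^p \bmod \hbar^{p-1}.$$
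\end{defin}

\begin{theorem}\label{resol}
Let $\cA$ be a Frobenius-constant family on $M$. Assume that $B=\Gamma(M,\cO_M)$ is finitely generated, that $H^1(M,\cO_M)=0$, and that Frobenius is injective on $H^2(M,\cO_M)$. For any $\lambda_i\in\hbar\kk[[\hbar]]$ consider the quantization $A=\Gamma(M,\cA)/(t_1-\lambda_1,\dots,t_r-\lambda_r)$ of $B$. Then at every closed point $q\in\spec B$ we have
$$A_{\bar q}\cong\W_n\hot A',$$
where $2n$ is the rank of the bracket at $q$ and $A'$ is a local quantization of rank zero, unique up to isomorphism.
\end{theorem}

This applies to symplectic resolutions $M$ of affine varieties with $H^1(\cO_M)=H^2(\cO_M)=0$. It also applies when $M$ is the complement of a closed subset of codimension at least $4$ in an affine Cohen--Macaulay variety. Modulo $\hbar$, it writes the formal neighborhood of $q$ as the Poisson product of a symplectic disc and a slice.

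Along the way we find the exact scope of the decomposition over the center.

\begin{theorem}\label{center}
\textup{(1)} A local quantization has the form $\W_n\otimes_{Z(\W_n)}A^+$, with $A^+$ a local quantization, if and only if it has a restricted subalgebra of rank at least $2n$.

\textup{(2)} Let $A$ be a weakly central quantization of a finitely generated algebra, $q$ any closed point, and $2n=\rk A_{\bar q}$. Then $A_{\bar q}$ has this form, with $A^+$ weakly central of rank zero. Moreover, there is an \'etale neighborhood $\spec Z'\to\spec Z(A)$ of the image of $q$ such that $A\otimes_{Z(A)}Z'\cong W_n\otimes_{Z(W_n)}C$, where $C$ is the centralizer of $W_n$.
\end{theorem}

In characteristic zero every $a$ has the flow $\exp(\tau D_a)$, and decompositions of the form $\W_n\hot A'$ go back to Kaledin [\cite{K}, Proposition 3.3] in the Poisson case and to Losev \cite{L1,L2} for quantizations. In odd characteristic, \cite{BK} gives a Darboux theorem in the flat topology for smooth symplectic varieties, and our lifting argument in Section 4 is of the kind used in their deformation theory. From \cite{T} we take Lemma \ref{split} and the idea of removing $a^{[p]}$ by adding $b^{p-1}a^{[p]}$ to $a$. The factorization in Lemma \ref{factor} is that of Narv\'aez-Macarro and Tirado Hern\'andez \cite{NT}; see also \cite{H} for such decompositions of divided power sequences, and \cite{BR} for the restricted Lie algebra of integrable derivations. The main new step is Proposition \ref{products}, which constructs a flow for a product of Hamiltonians from flows for the factors.

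\section{Auxiliary Lemmas}

We often use Jacobson's formula $(u+v)^p=u^p+v^p+L(u,v)$. Here $L(u,v)$ is $\ad(u)^{p-1}v$ plus a combination of Lie words of length $p$ that contain $v$ at least twice. In a quantization it gives
\begin{equation}\label{jac}
D_{u+v}^p=D_u^p+D_v^p+D_{L(u,v)},
\end{equation}
where $L$ is now computed with the bracket $\{\,,\}$. The first lemma is essentially [\cite{BK}, Lemma 1.3].

\begin{lemma}\label{frob}
If $Q$ is a $\kk[\hbar]$-algebra with $[Q,Q]\subset\hbar Q$, then $u\mapsto u^p$ is a ring homomorphism $Q\to Q/\hbar^{p-1}Q$ that kills $\hbar Q$.
\end{lemma}
\begin{proof}
The map kills $\hbar Q$ and is additive by Jacobson's formula. Its values are central because $[u^p,v]=\ad(u)^pv$. For $p=2$ the target is commutative. For odd $p$, apply the map to $2uv\equiv(u+v)^2-u^2-v^2\bmod\hbar$.
\end{proof}

Hence the elements $a$ with $a^p\in Z(A)+\hbar^{p-1}A$ form a subring containing $Z(A)$ and $\hbar A$, and weak centrality can be checked on generators.

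\begin{lemma}\label{finite}
Let $A$ be a weakly central quantization of a finitely generated algebra $B$, and let $q$ be a closed point. Then $A$ is a finite algebra over some $R=\kk[z_1,\dots,z_e][[\hbar]]$, in such a way that $A_{\bar q}=A\otimes_R\kk[[z,\hbar]]$. Also, $A_{\bar q}$ is weakly central.
\end{lemma}
\begin{proof}
Choose generators $b_i$ of $B$ vanishing at $q$, and send $z_i$ to a central lift of $b_i^p$. Then $B$ is finite over $\kk[z]$ and $q$ is the only point over the origin. This gives the first claim. The second follows because $A_{\bar q}$ is generated by $A$ and central elements.
\end{proof}

\begin{lemma}\label{poincare}
Let $V$ be a vector space and let $c_1,\dots,c_r\in V[[t_1,\dots,t_r]]$ satisfy $\partial_ic_j=\partial_jc_i$ and $\partial_i^{p-1}c_i=0$. Then there is $u$ with $\partial_iu=c_i$ for all $i$.
\end{lemma}
\begin{proof}
Write $t_ic_i=\sum v_{\alpha,i}t^\alpha$. The hypotheses say that $\alpha_iv_{\alpha,j}=\alpha_jv_{\alpha,i}$, and that $v_{\alpha,i}=0$ when $p\mid\alpha_i$. Put $v_\alpha=v_{\alpha,i}/\alpha_i$ for any $i$ with $p\nmid\alpha_i$, and $v_\alpha=0$ if there is no such $i$. Take $u=\sum v_\alpha t^\alpha$.
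\end{proof}

A \emph{frame} of length $n$ is a sequence $(\xi_1,\dots,\xi_{2n})=(x_1,\dots,x_n,y_1,\dots,y_n)$ of elements that satisfy the Weyl relations and have central $p$-th powers. In a local quantization we also require $\xi_i\in\m$. The derivations $\delta_i=-D_{y_i}$ and $\delta_{n+i}=D_{x_i}$ commute, and they satisfy $\delta_i^p=0$ and $\delta_i\xi_j=\delta_{ij}$. We write $\xi^\alpha=\xi_1^{\alpha_1}\cdots\xi_{2n}^{\alpha_{2n}}$, and $S^+$ for the centralizer of the frame in a subalgebra $S$.

\begin{lemma}\label{split}
Let $A$ be a $\kk[\hbar]$-algebra without $\hbar$-torsion that is commutative modulo $\hbar$. Let $S$ be a $\kk$-subalgebra that contains a frame $\xi$ of length $n$ and is stable under the $\delta_i$. Then every element of $S$ is uniquely a sum
$$\sum_{0\le\alpha_i<p}\xi^\alpha c_\alpha,\qquad c_\alpha\in S^+.$$
If $A$ is a local quantization, then so is $A^+$, we have $A=\W_n\otimes_{Z(\W_n)}A^+$, and $\rk S^+=\rk S-2n$.
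\end{lemma}
\begin{proof}
Let $\delta,t$ be operators with $[\delta,t]=1$ and $\delta^p=0$. If $\delta^{j+1}v=0$ with $j<p$, then $\delta^j$ kills $v-t^j\delta^jv/j!$. So every vector has the form $\sum_{j<p}t^jv_j$ with $\delta v_j=0$, and applying powers of $\delta$ shows that the $v_j$ are unique. Use this successively for $\delta_i$ and left multiplication by $\xi_i$, acting on $S\cap\ker\delta_1\cap\dots\cap\ker\delta_{i-1}$.

In the local case, the same decomposition for $B$ shows that $A^+/\hbar A^+$ is the common kernel of the $\delta_i$ on $B$. This ring lies between $B^p$ and $B$, so it is finite over $B^p$ and is a complete Noetherian local ring. As $A^+$ is $\hbar$-adically complete, it is a local quantization. Finally, modulo $\m^2$ the space $S$ is the $\omega$-orthogonal sum of $S^+$ and the span of the $\xi_i$.
\end{proof}

Let $A$ be local and let $\g\ni1$ be a restricted subalgebra of positive rank. Let $S^d$ be the set of sums $\sum_{j\ge d}u_j$, where $u_j$ is a finite $\kk$-linear combination of products of $j$ elements of $\g\cap\m$. Put $S=S(\g)=S^0$, and $S^d=S$ for $d<0$. Then
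$$S=\kk+S^1,\quad S^d\subset\m^d,\quad S^dS^e\subset S^{d+e},\quad \{S^d,S^e\}\subset S^{d+e-2}.$$
A series with terms in $S^{d_l}$, where $d\le d_l\to\infty$, converges to an element of $S^d$. In particular, elements of $S\setminus\m$ are invertible in $S$. Choosing $a,b\in\g\cap\m$ with $\omega(a,b)\ne0$, we get $\hbar=[a,b]\{a,b\}^{-1}\in S^2$.

\begin{lemma}\label{filt}
$S$ is a restricted subalgebra, and for $u\in S^d$ one can take $u^{[p]}\in S^d$.
\end{lemma}
\begin{proof}
First let $u=a_1\cdots a_j$ with $a_i\in\g\cap\m$ and $j\ge2$. Let $Q$ be the $\kk[\hbar]$-algebra generated by the free Lie algebra on $t_1,\dots,t_j$ subject to $vw-wv=\hbar\{v,w\}$. Grade it by giving $\hbar$ weight $2$ and a Lie word of length $l$ weight $2-l$. The map $t_i\mapsto a_i$ sends elements of weight $d$ into $S^d$. Lemma \ref{frob} for $Q$ therefore gives
$$u^p-a_1^p\cdots a_j^p\in\hbar^{p-1}S^{pj-2p+2}\subset\hbar^{p-1}S^j.$$
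Write $a_i^p=z_i+\hbar^{p-1}a_i^{[p]}$ with $a_i^{[p]}\in\g\cap\m$. The $z_i$ are central and lie in $S^1$. Thus $u^p-z_1\cdots z_j\in\hbar^{p-1}S^j$, as required.

A general $u\in S^d$ is a series $\sum v_l$, where $v_l$ is a multiple of a product of length $j_l\ge d$ and $j_l\to\infty$. By \eqref{jac} we can take
$$u^{[p]}=\sum_l\bigl(v_l^{[p]}+L(v_1+\dots+v_{l-1},v_l)\bigr).$$
The $l$-th term lies in $S^{j_l-p+1}$, so the series converges. If $d\ge2$, then $S^d$ is a Lie algebra and contains every term. If $d=1$, subtract a scalar from $u^{[p]}$.
\end{proof}

The next lemma compares two product decompositions. We use it both for uniqueness and to construct flows.

\begin{lemma}\label{compare}
Suppose that a local quantization $E$ has two decompositions $\W_n\hot A_1$ and $\W_n\hot A_2$, with Weyl generators $x_i,y_i$ and $x_i',y_i'$ respectively. Assume that the matrix $\omega(x_i,y_j')$ is invertible, and put $J=\sum y_j'E+\sum Ex_i$. Then
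$$E=A_1\oplus J=A_2\oplus J,$$
and the projection $\phi:A_2\to A_1$ along $J$ is an algebra isomorphism.
\end{lemma}
\begin{proof}
The left module $P=E/\sum Ex_i$ consists of the series $\sum y^\alpha c_\alpha$ with $c_\alpha\in A_1$. It is topologically free over $\kk[[\hbar]]$, with reduction $B_1[[y]]$, where $B_1=A_1/\hbar A_1$. The images of the $y_j'$ lie in the maximal ideal of $B_1[[y]]$, and their Jacobian matrix at the closed point is $\omega(x_i,y_j')$. So they are coordinates on $B_1[[y]]$ over $B_1$. Hence each element of $P$ is uniquely a series $\sum y'^{\alpha}c_\alpha$. Since the $y'_j$ commute, $E/J=P/\sum y_j'P=A_1$. The same argument for the right module $E/\sum y_j'E$ gives $E/J=A_2$.

We have $A_2J\subset J$ and $JA_1\subset J$. So for $a,b\in A_2$,
$$ab-\phi(a)\phi(b)=a\bigl(b-\phi(b)\bigr)+\bigl(a-\phi(a)\bigr)\phi(b)\in J.\qedhere$$
\end{proof}

Flows in several variables are defined as in one variable. We view them as power series with coefficients in $\End_{\kk[[\hbar]]}(A)$. Let $\IDer(A)$ be the set of integrable derivations. Both $\IDer(A)$ and $\cH(A)$ are vector spaces over $\kk$, because one can rescale $\tau$ and compose flows.

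\begin{lemma}\label{factor}
Let $\Psi(\tau,\epsilon)$ be a flow with $\Psi(\tau,0)=1$. Then for each $j\ge0$ the coefficient of $\tau^j\epsilon$ in $\Psi$ is integrable. If $(\partial_\epsilon\Psi)\Psi^{-1}=D_h$ for some $h\in A[[\tau,\epsilon]]$, then this coefficient is $D_a$ with $a\in\cH(A)$.
\end{lemma}
\begin{proof}
Divide the nonconstant monomials $\tau^c\epsilon^d$ into three semigroups $P_-,P_0,P_+$ according to the sign of $c-jd$. By induction on total degree, $\Psi=\Psi_-\Psi_0\Psi_+$ for series with $\Psi_*-1$ supported on $P_*$. Put $\Xi=\Psi_0\Psi_+$, and let $\mu$ be the multiplication of $A$. Since $\Psi$ is multiplicative,
$$\Psi_-^{-1}\mu(\Psi_-\otimes\Psi_-)=\Xi\,\mu\,(\Xi\otimes\Xi)^{-1}.$$
The supports of the two sides have only the constant monomial in common, so both sides equal $\mu$. Thus $\Psi_-$ and $\Xi$ are flows, and in the same way so are $\Psi_0$ and $\Psi_+$. In particular $\Psi_0=\Phi(\tau^j\epsilon)$ for a flow $\Phi$.

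All monomials of $P_-\cup P_0$ are divisible by $\epsilon$, and $\Psi(\tau,0)=1$. So all three factors equal $1$ at $\epsilon=0$, and their terms linear in $\epsilon$ add up to that of $\Psi$. Hence $\Phi'(0)$ is the coefficient in question.

For the last claim let a dot denote $\epsilon\partial_\epsilon$. Then
$$D_{\Psi_-^{-1}(\epsilon h)}=\Psi_-^{-1}\dot\Psi_-+\dot\Psi_0\Psi_0^{-1}+\Psi_0\dot\Psi_+\Psi_+^{-1}\Psi_0^{-1}.$$
The three terms on the right are supported on $P_-,P_0,P_+$. So every coefficient of $\dot\Psi_0\Psi_0^{-1}$ has the form $D_b$, which means that $\Phi$ is Hamiltonian.
\end{proof}

\begin{lemma}\label{closed}
If $\Phi$ is a flow in one variable and $D\in\IDer(A)$, then the coefficients of $\Phi'\Phi^{-1}$ and of $\Phi D\Phi^{-1}$ are integrable. The space $\IDer(A)$ is closed under commutators and $p$-th powers, and $\cH(A)$ is a restricted subalgebra.
\end{lemma}
\begin{proof}
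Let $D=\Xi'(0)$ for a flow $\Xi$, and apply Lemma \ref{factor} to $\Phi(\tau+\epsilon)\Phi(\tau)^{-1}$ and to $\Phi(\tau)\Xi(\epsilon)\Phi(\tau)^{-1}$. This proves the first claim, and in particular $[\Phi'(0),D]$ is integrable. Put $\theta=\Phi'\Phi^{-1}$. As operators on $A[[\tau]]$ we have $\partial_\tau-\theta=\Phi\partial_\tau\Phi^{-1}$, so $(\partial_\tau-\theta)^p=0$. By Jacobson's formula, $\theta^p$ is a Lie polynomial in $\theta$ and its derivatives. Setting $\tau=0$ shows that $\Phi'(0)^p$ is integrable.

If $\Phi$ and $\Xi$ are Hamiltonian, the second part of Lemma \ref{factor} applies to both two-variable flows. The same argument then proves the claim about $\cH(A)$.
\end{proof}

The last lemma is a version for flows of Cartier's theorem on connections with zero $p$-curvature.

\begin{lemma}\label{cartier}
Let $\theta_1,\dots,\theta_r\in\IDer(A)[[\tau_1,\dots,\tau_r]]$. Suppose that the operators $\nabla_i=\partial_i-\theta_i$ commute and that $\nabla_i^p=0$. Then there is a flow $\Phi$ with $\Phi\partial_i\Phi^{-1}=\nabla_i$ for all $i$.
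\end{lemma}
\begin{proof}
Suppose that all $\theta_i$ vanish to order $d\ge0$, and let $c_i$ be their parts of degree $d$. The part of degree $d-1$ of $[\nabla_i,\nabla_j]=0$ gives $\partial_ic_j=\partial_jc_i$. In Jacobson's formula for $\nabla_i^p$, a term with $l\ge2$ factors $\theta_i$ has order at least $ld-(p-l)>d-(p-1)$. So $\partial_i^{p-1}c_i=0$.

By Lemma \ref{poincare}, $c_i=\partial_i\sum_{|\alpha|=d+1}\tau^\alpha\Xi_\alpha'(0)$ for some flows $\Xi_\alpha$. Put $\Xi=\prod_\alpha\Xi_\alpha(\tau^\alpha)$. Then $\Xi^{-1}\nabla_i\Xi=\partial_i-\tilde\theta_i$, where the $\tilde\theta_i$ vanish to order $d+1$. Their coefficients are integrable by Lemma \ref{closed}, so we can repeat the step. Since $\Xi\equiv1\bmod(\tau)^{d+1}$, the product of the successive flows $\Xi$ converges to the required $\Phi$.
\end{proof}

\section{The proof of the main theorem}

In the three propositions below, $A$ is a local quantization. We first construct a frame. We then show that its derivations are integrable, and finally we use their flows to trivialize the family of slices.

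\begin{prop}\label{frames}
Let $\g\ni1$ be a restricted subalgebra of rank at least $2n>0$. Then $S(\g)$ contains a frame of length $n$. Given $a\in\g$ with $\omega(a,\g)\neq0$, the frame can be chosen so that $\omega(x_1,-)=\omega(a,-)$ on $A$.
\end{prop}
\begin{proof}
We may assume $a\in\m$. Choose $b\in\g\cap\m$ with $\omega(a,b)=1$. By the Leibniz rule, any $f\in a+S^2$ satisfies
\begin{equation}\label{wilson}
D_f^{p-1}(b^{p-1})\equiv(p-1)!=-1\bmod S^1.
\end{equation}

We first find $x\in a+S^2$ with $D_x^p=0$. Suppose that $f\in a+S^2$ and $D_f^p=D_e$ with $e\in S^d$, $d\ge1$. To begin with, $f=a$ and $d=1$. We have $\{e,f\}=D_f^pf=0$. Put $v=b^{p-1}e\in S^{d+p-1}$. By \eqref{jac}, $D_{f+v}^p=D_{e'}$ with
$$e'=\bigl(1+D_f^{p-1}(b^{p-1})\bigr)e+v^{[p]}+w,$$
where $w$ is a combination of Lie words of length $p$ in $f,v$ that contain $v$ at least twice. The first term lies in $S^{d+1}$ by \eqref{wilson}, and the second by Lemma \ref{filt}. A word with $l\ge2$ letters $v$ lies in $S^{l(d+p-2)-p+2}\subset S^{2d+p-2}\subset S^{d+1}$. So $e'\in S^{d+1}$. We replace $f$ by $f+v$, repeat, and let $x$ be the limit.

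The element $u=D_x^{p-1}(b^{p-1})$ is a unit of $S$ and is killed by $D_x$. Hence $e_0=u^{-1}D_x^{p-2}(b^{p-1})\in S^1$ satisfies $\{x,e_0\}=1$. Choose $e_r\in S$ with $D_{e_r}=D_{e_0}^{p^r}$. The $e_r$ commute with each other, and for $r\ge1$ they commute with $x$. Put
$$c=\sum_{r\ge1}x^{p^r-p}e_r,\qquad y=e_0+x^{p-1}c.$$
Then $\{x,y\}=1$. The space $\kk[x]c$ is an abelian Lie algebra normalized by $e_0$, so $L(e_0,x^{p-1}c)=D_{e_0}^{p-1}(x^{p-1}c)=-c$. Since $x^p$ is central,
$$D_{x^{p-1}c}^p=x^{p^2-p}D_c^p=\sum_{r\ge2}x^{p^r-p}D_{e_r}=D_c-D_{e_1}.$$
Now \eqref{jac} gives $D_y^p=0$. So $(x,y)$ is a frame of length one.

Its centralizer $S^+$ is a restricted subalgebra, of rank at least $2n-2$ by Lemma \ref{split}. If $n>1$, then $S(S^+)\subset S^+$ and we finish by induction.
\end{proof}

The following is the key result.

\begin{prop}\label{products}
If $\rk\cH(A)>0$, then $D_u$ is integrable for every $u\in S(\cH(A))$.
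\end{prop}
\begin{proof}
Let $\mathfrak p$ be the maximal ideal of $A[[\epsilon]]$. It suffices to construct, for $a_1,\dots,a_m\in\cH(A)\cap\m$ with $m\geq2$, a flow $\Phi(\epsilon)$ such that
\begin{equation}\label{goal}
\Phi'(0)=(-1)^mD_{a_1\cdots a_m},\qquad \Phi(b)\equiv b\bmod\mathfrak p^{\lceil m/2\rceil}\quad(b\in A).
\end{equation}
Indeed, $u$ is the sum of an element of $\cH(A)$ and a series of such products whose lengths tend to infinity. The composition of the corresponding flows converges $\mathfrak p$-adically to a flow with derivative $D_u$.

We first build a flow on the larger algebra $E=\W_m\hot A$. Denote its Weyl generators by $\eta_i,\tau_i$, with $\{\eta_i,\tau_j\}=\delta_{ij}$. For $f=\sum\tau^\alpha f_{\alpha\beta}\eta^\beta\in E$ put $\langle f\rangle=f_{00}$. This is a map of $A$-bimodules $E\to A$ with kernel $\sum\tau_iE+\sum E\eta_i$.

Choose flows $\Phi_i(\tau_i)$ with $\Phi_i'\Phi_i^{-1}=D_{h_i}$, where $h_i\in A[[\tau_i]]$ and $h_i(0)=a_i$. For $f\in A[[\tau_1,\dots,\tau_m]]$ we have $\{\eta_i-h_i,\Phi_if\}=\Phi_i\partial_if$. So $\Phi_i$ extends to a continuous automorphism $T_i$ of $E$ that sends $\eta_i$ to $\eta_i-h_i$ and fixes the other $\eta_j$. Let $T=T_m\cdots T_1$. Then $T\eta_i=\eta_i-g_i$, where $g_i\in A[[\tau_i,\dots,\tau_m]]$ and $g_i(0)=a_i$. Put
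$$F=T(\eta_1\cdots\eta_m)=(\eta_1-g_1)\cdots(\eta_m-g_m).$$
As $\eta_i$ commutes with $g_j$ for $j>i$, we get $\langle F\rangle=(-1)^ma_1\cdots a_m$.

There is a flow $\Gamma$ on $E$ that fixes $A$ and all $\eta_i$ and sends $\tau_i$ to $\tau_i+\epsilon\prod_{j\ne i}\eta_j$. It has $\Gamma'(0)=D_{\eta_1\cdots\eta_m}$. So $\Theta=T\Gamma T^{-1}$ is a flow with $\Theta'(0)=D_F$. If $\mathfrak M$ is the maximal ideal of $E[[\epsilon]]$, then $\Gamma$, and hence $\Theta$, is the identity modulo $\mathfrak M^m$.

Now we return to $A$. Apply Lemma \ref{compare} to the decomposition $E[[\epsilon]]=\W_m\hot A[[\epsilon]]$ and its image under $\Theta$, with
$$J=\sum\Theta(\tau_j)E[[\epsilon]]+\sum E[[\epsilon]]\eta_i.$$
This is allowed since $\omega(\eta_i,\Theta\tau_j)=\delta_{ij}$. We obtain a $\kk[[\hbar,\epsilon]]$-algebra automorphism $\Phi=\phi\Theta$ of $A[[\epsilon]]$, characterized by $\Theta(b)-\Phi(b)\in J$.

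At $\epsilon=0$ the space $J$ specializes to the kernel of $\langle\,\cdot\,\rangle$, so $\Phi$ is a flow. For $b\in A$ write $\Theta(b)-\Phi(b)=\epsilon w$. The quotient $E[[\epsilon]]/J\cong A[[\epsilon]]$ has no $\epsilon$-torsion, so $w\in J$ and $\langle w(0)\rangle=0$. This says that
$$\Phi'(0)b=\langle\{F,b\}\rangle=\{\langle F\rangle,b\},$$
which is the first part of \eqref{goal}.

Since $\Theta$ is the identity modulo $\mathfrak M^m$, we have $\langle J\rangle\subset\langle\mathfrak M^m\rangle$, and so $b-\Phi(b)\in\langle\mathfrak M^m\rangle$. Giving $\eta_i,\tau_i$ order $1$ and $\mathfrak p$ order $2$ defines a multiplicative filtration of $E[[\epsilon]]$, because $\hbar\in\mathfrak p$. Elements of $\mathfrak M^m$ have order at least $m$. Hence $\langle\mathfrak M^m\rangle\subset\mathfrak p^{\lceil m/2\rceil}$, which proves the second part.
\end{proof}

\begin{prop}\label{trivial}
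Let $\xi$ be a frame of length $n$ such that all $D_{\xi_i}$ are integrable. Then
$$A\cong\W_n\hot A',\qquad A'=A^+/(\xi_1^p,\dots,\xi_{2n}^p),$$
and $A'$ is a local quantization. The Weyl generators of this decomposition agree with the $\xi_i$ modulo the radical of $\omega$.
\end{prop}
\begin{proof}
The operators $\nabla_i=\partial_i-\delta_i$ on $A[[\tau_1,\dots,\tau_{2n}]]$ satisfy the hypotheses of Lemma \ref{cartier}. Put $\sigma_i=\tau_i^p$. The flow given by that lemma restricts to a $\kk[[\hbar,\sigma]]$-algebra isomorphism
$$\Phi:A[[\sigma]]=\bigcap\ker\partial_i\longrightarrow K=\bigcap\ker\nabla_i.$$
The elements $\tilde\xi_i=\xi_i+\tau_i$ lie in $K$ and form a frame of $A[[\tau]]$ with centralizer $A^+[[\tau]]$. On this centralizer $\nabla_i$ acts as $\partial_i$. Lemma \ref{split} therefore gives $K=\bigoplus_{\alpha_i<p}\tilde\xi^\alpha A^+[[\sigma]]$. The central elements $\tilde\xi_i^p=\xi_i^p+\sigma_i$ are coordinates on $A^+[[\sigma]]$ over $A^+$. Hence $K=\W_n\hot A^+$, with Weyl generators $\tilde\xi_i$.

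Put $u_i=\Phi^{-1}(\tilde\xi_i)$, so that $u_i\equiv\xi_i\bmod(\sigma)$. The elements
$$\zeta_i=\Phi^{-1}(\xi_i^p)=u_i^p-\sigma_i$$
are central and lie in the maximal ideal of $A[[\sigma]]$. Their images in $B[[\sigma]]$ have Jacobian matrix $\partial\zeta_i/\partial\sigma_j=-\delta_{ij}$. So the $A$-linear substitution $\sigma\mapsto\zeta$ is bijective modulo $\hbar$, and hence is an automorphism of $A[[\sigma]]$. It follows that
$$A\cong A[[\sigma]]/(\zeta_1,\dots,\zeta_{2n})\cong K/(\xi_1^p,\dots,\xi_{2n}^p)=\W_n\hot A'.$$
In particular the quotient $A'$ of $A^+$ has no $\hbar$-torsion, so it is a local quantization. Under $A[[\sigma]]\to A$ the $\sigma_j$ go to central elements $z_j\in\m$. The new Weyl generators are the images of the $u_i$. They agree with the $\xi_i$ modulo $\sum z_jA$, which lies in the radical of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $A=\W_n\hot A'$, then the translations $y_i\mapsto y_i+\tau$ and $x_i\mapsto x_i-\tau$ are flows with Hamiltonians $x_i$ and $y_i$. So $\rk\cH(A)\ge2n$. Conversely, let $\rk\cH(A)\ge2n>0$. By Lemma \ref{closed} and Proposition \ref{frames}, $S(\cH(A))$ contains a frame of length $n$. Its derivations are integrable by Proposition \ref{products}, so Proposition \ref{trivial} applies.

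(2) By induction we may take $n=1$. Consider two decompositions, with Weyl generators $x,y$ and $x',y'$. If $\omega$ pairs the two spans nontrivially, then after linear symplectic changes of the generators we have $\omega(x,y')\ne0$, and Lemma \ref{compare} applies. Otherwise put $a=x+x'\in\cH(A)$, so that $\omega(a,y)=\omega(a,y')=1$. Use this $a$ in the proof of (1). By the last statements of Propositions \ref{frames} and \ref{trivial}, we get a third decomposition whose first generator $x''$ has $\omega(x'',y)=\omega(x'',y')=1$. By Lemma \ref{compare}, its slice is isomorphic to both given slices.

(3) Let $D=D_a$ be integrable. Each $D^{p^r}$ is integrable by Lemma \ref{closed}, and equals some $D_{a_r}$ by weak centrality. The coefficients of $\theta=\sum_{r\ge0}\tau^{p^r-1}D^{p^r}$ commute, so
$$(\partial_\tau-\theta)^p=-\theta^p-\partial_\tau^{p-1}(\theta)=0.$$
Lemma \ref{cartier} gives a flow with $\Phi'\Phi^{-1}=\theta$. It is Hamiltonian and $\Phi'(0)=D_a$.
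\end{proof}

\begin{proof}[Proof of Theorem \ref{center}]
(1) A frame of length $n$ spans, together with $1$, a restricted subalgebra of rank $2n$. The converse follows from Proposition \ref{frames} and Lemma \ref{split}.

(2) By Lemma \ref{finite}, part (1) applies to $A_{\bar q}$, and $\rk A^+=0$ by Lemma \ref{split}. If $a\in A^+$, then $D_a^p$ kills the frame, so $a^{[p]}\in A^+$.

The ring $R$ of Lemma \ref{finite} is Noetherian and finite over $R^p$, hence excellent \cite{Ku}. By Artin--Popescu approximation \cite{St}, a finite system of polynomial equations over $R$ that has a solution in $\kk[[z,\hbar]]$ has one in an \'etale neighborhood $R'$ of $(z,\hbar)$. As $A$ is a finitely presented $R$-module, the existence of a frame of length $n$ is expressed by such a system. So $A\otimes_RR'$ has a frame, and it has no $\hbar$-torsion by flatness. Take $Z'=Z(A)\otimes_RR'$ and apply Lemma \ref{split}.
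\end{proof}

Group actions give a first source of flows. No centrality assumption is needed here.

\begin{cor}
Let $A$ be a quantization of a finitely generated algebra. Let a smooth algebraic group $G$ act on $A$, rationally modulo each power of $\hbar$. Suppose that there is a linear map $\mu:\operatorname{Lie}G\to A$ such that each $v$ acts by $D_{\mu(v)}$. If the image of $\mu$ has rank $2n$ in $A_{\bar q}$, then $A_{\bar q}\cong\W_n\hot A'$ for a local quantization $A'$.
\end{cor}
\begin{proof}
Given $v$, choose $g\in G(\kk[[\tau]])$ with $g(0)=1$ and $g'(0)=v$. It acts by a flow with Hamiltonian $\mu(g'g^{-1})$. A flow preserves the maximal ideal of $A[[\tau]]$ over $q$, so it extends to $A_{\bar q}$. Thus $\mu(v)\in\cH(A_{\bar q})$, and Theorem \ref{main} applies.
\end{proof}

\section{Frobenius-constant quantizations and examples}

\begin{prop}\label{global}
Under the hypotheses of Theorem \ref{resol}, every $a\in\Gamma(M,\cA)$ satisfies $D_a=\Phi'(0)$ for a $\Lambda$-linear flow $\Phi$ on $\Gamma(M,\cA)$.
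\end{prop}
\begin{proof}
Write $\cO=\cO_M$ and $\cZ=Z(\cA)$, and filter $\cA$ by powers of $(\hbar,t)$, so that $\gr\cA=\cO[\hbar,t]$. The leading term of a central section is Poisson central, hence lies in $\cO^p[\hbar,t]$. All such terms occur because of $s$. Thus $\gr\cZ=\cO^p[\hbar,t]$, and $s$ induces an isomorphism
\begin{equation}\label{base}
\cA\hot_{\Lambda,s}\Lambda\cong\cZ.
\end{equation}
Below, $U$ is an affine open set such that $\cO(U)$ is free over $\cO(U)^p$. Then $\cZ(U)$ is Noetherian, and $\cA|_U$ is free of finite rank over $\cZ|_U$. The maximal ideals of $\cZ(U)$ correspond to the closed points of $U$.

Let $\widehat\cZ$ be the completion at one of them, and let $\widehat\cA=\cA(U)\otimes_{\cZ(U)}\widehat\cZ$. The map $s$ extends by continuity, so $\widehat\cA$ is a weakly central local quantization. It has center $\widehat\cZ$ and rank $2m=\dim M$. By Proposition \ref{frames} it has a frame $\xi$ of length $m$. The frame reduces to a system of formal coordinates on $M$, so
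$$\widehat\cA=\W_m[[t]],\qquad\widehat\cZ=\Lambda[[\xi_1^p,\dots,\xi_{2m}^p]].$$
On ordered monomials the operators $D_i=D_{\xi_i}$ are the partial derivatives, up to signs and numbering. So Lemma \ref{poincare} applies to any subset of them.

Let $\cD$ be the sheaf of $\cZ$-linear derivations of $\cA$. We claim that $u\mapsto D_u$ maps $\cA(U)$ onto $\cD(U)$. This can be checked in the completions. Let $D$ be a $\widehat\cZ$-linear derivation of $\widehat\cA$ and put $c_i=D\xi_i$. The Weyl relations give $D_ic_j=D_jc_i$, and $0=D(\xi_i^p)=\hbar^{p-1}D_i^{p-1}c_i$. Hence $c_i=D_iu$ for some $u$, and $D=-D_u$. So $\cD(U)=\cA(U)/\cZ(U)$. This module is complete, and $\gr\cD=(\cO/\cO^p)[\hbar,t]$. Our hypotheses give $H^1(M,\cO/\cO^p)=0$. By successive approximation, $\check H^1(\cD)=0$ for any finite cover by sets $U$ as above.

Put $R_N=\kk[\tau]/(\tau^N)$, and extend $s$ to $\cA\otimes R_N$ by $s(\tau)=\tau^p$. By Lemma \ref{frob} we still have $s(b)\equiv b^p\bmod\hbar^{p-1}$. Let $G_N$ be the group of $\Lambda\otimes R_N$-algebra automorphisms of the sheaf $\cA\otimes R_N$ that are the identity modulo $\tau$ and commute with $s$. We have $1+\tau D_a\in G_2$. So it suffices to prove that $G_{N+1}\to G_N$ is onto.

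Let $\Phi\in G_N$. Since $\tau^{pN}=0$ in $R_{N+1}$, the map $s$ on $\cA\otimes R_{N+1}$ factors through $\cA\otimes R_N$. By \eqref{base}, there is a unique $\Lambda\otimes R_{N+1}$-algebra automorphism $\varphi$ of $\cZ\otimes R_{N+1}$ with $\varphi s=s\Phi$. It lifts the restriction of $\Phi$ to the center. A lift of $\Phi$ commutes with $s$ exactly when it restricts to $\varphi$. Where such lifts exist, they form a torsor under $\tau^N\cD$. As $\check H^1(\cD)=0$, it is enough to find one over each $U$.

By freeness, $\Phi$ has a $\varphi$-semilinear lift over $U$ as a map of modules. Its failure to be multiplicative is $\tau^N$ times a $\cZ(U)$-bilinear Hochschild cochain of $\cA(U)$, and we need this cochain to be a coboundary. The modules of cochains are finite over $\cZ(U)$ and commute with completion. So it is enough to find a lift on each $\widehat\cA$. For that we need lifts $\xi_i'\in\widehat\cA\otimes R_{N+1}$ of the $\Phi(\xi_i)$ such that
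\begin{equation}\label{lifts}
\{\xi_i',\xi_j'\}=\{\xi_i,\xi_j\},\qquad(\xi_i')^p=\varphi(\xi_i^p).
\end{equation}

Suppose that \eqref{lifts} holds for $i,j<l$, and take any lift $\xi_l'$. For $i<l$ write $\{\xi_i',\xi_l'\}=\{\xi_i,\xi_l\}+\tau^Nc_i$. The derivations $D_{\xi_i'}$ with $i<l$ commute and have zero $p$-th power, so $D_ic_j=D_jc_i$ and $D_i^{p-1}c_i=0$. By Lemma \ref{poincare} we can change $\xi_l'$ by a multiple of $\tau^N$ so that all $c_i=0$. Next, modulo $\hbar^{p-1}$ we have
$$(\xi_l')^p\equiv s(\xi_l')=\varphi(s(\xi_l))\equiv\varphi(\xi_l^p).$$
The outer terms also agree modulo $\tau^N$. Therefore $(\xi_l')^p=\varphi(\xi_l^p)+\tau^N\hbar^{p-1}e$ with $e\in\widehat\cA$. The left side commutes with $\xi_i'$ for $i\le l$, so $D_ie=0$ for $i\le l$. Let $\zeta$ be the linear combination of the frame with $D_i\zeta=\delta_{il}$, and put $v=\zeta^{p-1}e$. Then $D_iv=0$ for $i<l$, and $D_l^{p-1}v=-e$. Adding $\tau^Nv$ to $\xi_l'$ preserves its brackets with the earlier $\xi_i'$ and changes its $p$-th power by $-\tau^N\hbar^{p-1}e$. Now \eqref{lifts} holds for $i,j\le l$, which completes the induction.
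\end{proof}

\begin{proof}[Proof of Theorem \ref{resol}]
Since $H^1(M,\cO_M)=0$, the algebra $\Gamma(M,\cA)$ is topologically free over $\Lambda$ with reduction $B$. So $A$ is a quantization of $B$. It is weakly central because of $s$, and so is $A_{\bar q}$ by Lemma \ref{finite}. The flows of Proposition \ref{global} descend to $A$ and extend to $A_{\bar q}$. By Theorem \ref{main}(3), $\cH(A_{\bar q})$ contains the image of $A$, which has rank $2n$. Parts (1) and (2) of that theorem give the decomposition and its uniqueness, and $\rk A'=\rk A_{\bar q}-2n=0$.
\end{proof}

We end with three examples, valid for every $p$. The first shows that in the theorem of \cite{T} the tensor product cannot be taken over $\kk[[\hbar]]$.

\begin{example}\label{cone}
Let $C$ be the generalized Weyl algebra over $\kk[\hbar,z]$ with generators $u,v,w$ and relations
\begin{gather*}
[w,u]=\hbar u,\qquad [w,v]=-\hbar v,\\
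uv=w(w-\hbar+\hbar z),\qquad vu=(w+\hbar)(w+\hbar z).
\end{gather*}
It is free over $\kk[\hbar,z]$ on the monomials $w^iu^j$ and $w^iv^{j+1}$, $i,j\ge0$. Let $A$ be the $\hbar$-adic completion of $W_1\otimes_{\kk[\hbar,z]}C$, where $z=x^p$. It quantizes the Poisson product $\mathbb A^2\times\{uv=w^2\}$, which has two leaves. It is weakly central, since $x^p,y^p,u^p,v^p$ and $w^p-\hbar^{p-1}w$ are central. The origin $q$ lies on the leaf of dimension two. We show that $\rk\cH(A_{\bar q})=0$, so that $A_{\bar q}$ has no factor $\W_1$.

Sending $u,v,w$ to zero defines a surjection $\pi$ from $A_{\bar q}$ to $Q=\W_1/(x^p)$, which has no $\hbar$-torsion. Let $\Phi$ be any flow on $A_{\bar q}$, and put $\psi=\pi\Phi$. The elements $\psi(x),\psi(y),\hbar,\tau$ generate $Q[[\tau]]$ topologically. So $\psi(w)$ is central, and therefore $\psi(u)=\psi(v)=0$. The series $\psi(w-\hbar+\hbar z)$ has constant term $-\hbar$, so it is not a zero divisor. The last two relations now give $\psi(w)=0$ and then $\psi(x)^p=0$. Hence the image of $\Phi(x)$ in $\kk[[\tau]]$ is zero. Thus $\omega(a,x)=0$ for all $a\in\cH(A_{\bar q})$. Since $\omega$ has rank two and $\omega(x,y)=1$, the claim follows.
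\end{example}

\begin{example}
Let $A$ be the $\hbar$-adic completion of $W_1[z]/(z^{p+1}-x^p)$. It is Frobenius-constant, with $s$ sending $x,y,z$ to their $p$-th powers. At the origin the bracket has rank two, while the completed local ring is a singular domain of dimension two. So the origin lies on no symplectic leaf, and \cite{T} does not apply, although Theorem \ref{center} does. There is no decomposition $\W_1\hot A'$, because $A'/\hbar A'$ would be reduced and Artinian, hence equal to $\kk$. So Frobenius-constancy alone does not give the conclusion of Theorem \ref{resol}.
\end{example}

\begin{example}
Let $A$ be the quantization of $\kk[X^{\pm1},Y^{\pm1}]$ with $XY=(1+\hbar)YX$, and let $q=(1,1)$. The flows $(X,Y)\mapsto(X,Y+\tau YX)$ and $(X,Y)\mapsto(X-\tau YX,Y)$ integrate $D_X$ and $D_Y$. However, the symplectic form $dX\wedge dY/XY$ is not exact in the formal neighborhood of $q$, because its coefficient at $(X-1)^{p-1}(Y-1)^{p-1}$ is nonzero. So $A_{\bar q}$ contains no pair with $\{x,y\}=1$. Weak centrality therefore cannot be dropped from Theorem \ref{main}(3) or from Theorem \ref{center}(2).
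\end{example}

\begin{thebibliography}{BK}

\bibitem[BK]{BK} R. Bezrukavnikov, D. Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. 21 (2008), 409--438.

\bibitem[BR]{BR} B. Briggs, L. Rubio y Degrassi, \emph{On the Lie algebra structure of integrable derivations}, arXiv:2205.01660.

\bibitem[H]{H} M. Hazewinkel, \emph{The primitives of the Hopf algebra of noncommutative symmetric functions}, S\~ao Paulo J. Math. Sci. 1 (2007), 175--203.

\bibitem[K]{K} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006), 135--156.

\bibitem[Ku]{Ku} E. Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. 98 (1976), 999--1013.

\bibitem[L1]{L1} I. Losev, \emph{Quantized symplectic actions and $W$-algebras}, J. Amer. Math. Soc. 23 (2010), 35--59.

\bibitem[L2]{L2} I. Losev, \emph{Completions of symplectic reflection algebras}, Selecta Math. 18 (2012), 179--251.

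\bibitem[NT]{NT} L. Narv\'aez-Macarro, M. P. Tirado Hern\'andez, \emph{On the bracket of integrable derivations}, arXiv:1912.11635.

\bibitem[St]{St} The Stacks Project, chapter \emph{Smoothing Ring Maps}, section \emph{The approximation property for G-rings}.

\bibitem[T]{T} A. Tikaradze, \emph{On the local structure of quantizations in characteristic $p$}, arXiv:1612.08236.

\end{thebibliography}

\end{document}
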